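\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{On Erd\H{o}s Problem 767: Extremal Graphs, Stability, and Wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

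\begin{document}
\maketitle

\begin{abstract}
Chen and Ning recently determined the largest size $g_k(n)$ of an $n$-vertex graph in which no cycle has $k$ chords at a common vertex. We strengthen their theorem to a sharp stability result and find all extremal graphs, for every $k\ge1$ and $n\ge k+2$. These are the nearly regular graphs, the join-type graphs, and eleven sporadic graphs.

We also solve the problem under a weaker hypothesis. Let $w_k(n)$ be the largest size of an $n$-vertex graph in which no vertex has $k+2$ neighbors on a cycle avoiding it. For all $k\ge1$ and $n\ge k+2$, we show that
$$
w_k(n)=\max\left\{\floor{\frac{(k+1)n}{2}},\
\max_{\substack{a\in\mathbb Z\\ (k+1)/2<a\le k+1}}
\left\{a(n-a)+\floor{\frac{a(k+2-a)}{2}}\right\}\right\},
$$
except that the value is larger by one when $2\le k\le10$ and $n=2k+2$. This settles a conjecture of Horev. The proof also confirms Aboulker's conjecture that such graphs are $(k+2)$-colorable.
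\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or multiple edges. An \emph{$\ell$-path-fan} in a graph $G$ is a vertex $x$ together with a path in $G-x$ that passes through at least $\ell$ neighbors of $x$. Replacing the path by a cycle gives an \emph{$\ell$-wheel}. In both cases $x$ is the \emph{center}. A vertex is incident with at least $k$ chords of some cycle precisely when it is the center of a $(k+2)$-path-fan.

For $k\ge1$ and $n\ge k+2$, write $g_k(n)$ and $w_k(n)$ for the largest size of an $n$-vertex graph with no $(k+2)$-path-fan and with no $(k+2)$-wheel, respectively. Problem~767 in Bloom's list~\cite{Bloom} concerns the formula $g_k(n)=(k+1)(n-k-1)$, which Erd\H{o}s proposed for $n\ge2k+2$. After a counterexample of Lewin, Bollob\'as~\cite[p.~398]{Bollobas} asked whether it holds for large $n$, and Jiang~\cite{Jiang} proved it for $n\ge3k+3$. Chen and Ning found the remaining values. Put $I_k=\{a\in\mathbb Z:(k+1)/2<a\le k+1\}$ and
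$$
R_k(n)=\floor{\frac{(k+1)n}{2}},\qquad
J_k(n)=\max_{a\in I_k}\left\{a(n-a)+\floor{\frac{a(k+1-a)}{2}}\right\}.
$$

\begin{theorem}[Chen--Ning~\cite{ChenNing}]\label{thm:CN}
If $k\ge1$ and $n\ge k+2$, then $g_k(n)=\max\{R_k(n),J_k(n)\}$.
\end{theorem}

Theorem~\ref{thm:CN} does not describe the graphs that attain or approach this value. Our first result shows that a graph can exceed $J_k(n)$ only by being close to a graph of maximum degree at most $k+1$.

\begin{theorem}\label{thm:stability}
Let $k\ge1$, and let $G$ be an $n$-vertex graph with no $(k+2)$-path-fan and with $\Delta(G)\ge k+2$. Then either $e(G)\le J_k(n)$, or there is an integer $\ell$ with $\max\{1,\delta(G)\}\le\ell\le(k+1)/2$ such that
$$
e(G)\le\binom{\ell+1}{2}+R_k(n-\ell)
$$
and deleting at most $\ell$ suitable vertices leaves a graph of maximum degree at most $k+1$.
\end{theorem}

The second bound is at most $R_k(n)$, so this contains the upper bound of Theorem~\ref{thm:CN}. Both bounds are sharp; see Remark~\ref{rem:sharp}.

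A graph of order $m$ is \emph{nearly $t$-regular} if it has maximum degree at most $t$ and $\floor{tm/2}$ edges. Let $\cJ(n,a,t)$ be the family of joins of a nearly $t$-regular graph of order $a$ with an independent set of size $n-a$. Let $K_p\circ_iK_q$ be the union of $K_p$ and $K_q$ with exactly $i$ common vertices. For $p<q$, let $K_{p,q}^+$ be $K_{p,q}$ with one edge added inside the larger class.

\begin{theorem}\label{thm:extremal}
Let $k\ge1$ and $n\ge k+2$. The $n$-vertex graphs with $g_k(n)$ edges and no $(k+2)$-path-fan are precisely
\begin{enumerate}
\item the nearly $(k+1)$-regular graphs, if $R_k(n)=g_k(n)$;
\item the members of $\cJ(n,a,k+1-a)$, $a\in I_k$, that have $g_k(n)$ edges;
\item the graphs of order $n$ among $K_{k+2}\circ_1K_{k+2}$ for $k\le5$, $K_{k+2}\circ_1K_{k+1}$ for $k\le3$, $K_4\circ_1K_2$ for $k=2$, and $K^+_{k,k+2}$ for $k\in\{2,3\}$.
\end{enumerate}
\end{theorem}

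Every $\ell$-wheel contains an $\ell$-path-fan, so excluding wheels is a weaker hypothesis. Thomassen~\cite{Thomassen} proved that $w_1(n)=2n-3$. Horev made the following conjecture and proved it for $r=4$.

\begin{conjecture}[Horev~\cite{Horev}]\label{conj:Horev}
For $r\ge3$ and $n\ge2r+1$, we have
$w_{r-2}(n)=(r-1)(n-r+1)+\floor{(r-1)/2}$.
For $r\ge4$, the only extremal graph is $K_{r-1,n-r+1}$ with a maximum matching added to the class of size $r-1$.
\end{conjecture}

We determine $w_k(n)$ in the whole range.

\begin{theorem}\label{thm:wheel}
Let $k\ge1$ and $n\ge k+2$. Then
$$
w_k(n)=\max\left\{R_k(n),\ \max_{a\in I_k}\left\{a(n-a)+\floor{\frac{a(k+2-a)}{2}}\right\}\right\},
$$
except that $w_k(2k+2)=k^2+3k+1$ for $2\le k\le10$, which is one more than the right-hand side.

Suppose further that $k\ge7$, or that $k\ge3$ and $n>\ceil{(5k+1)/2}$. Then the extremal graphs are precisely
\begin{enumerate}
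\item the nearly $(k+1)$-regular graphs, if $R_k(n)=w_k(n)$;
\item the members of $\cJ(n,a,k+2-a)$, $a\in I_k$, that have $w_k(n)$ edges;
\item the graphs of order $n$ among $K_{k+2}\circ_2K_{k+2}$ for $7\le k\le12$ and $K_{k+2}\circ_2K_{k+1}$ for $k\in\{7,8\}$.
\end{enumerate}
\end{theorem}

Let $r\ge5$ and $n\ge2r+1$. By Theorem~\ref{thm:wheel} and Lemma~\ref{lem:linear}, Horev's formula holds exactly when $n\ge\ceil{(5r-9)/2}$, and his graph is the only extremal graph exactly when this inequality is strict. Thus Conjecture~\ref{conj:Horev} is true as stated for $r\le9$, while for every $r\ge10$ its threshold must be raised. For $3\le k\le6$ and $n\le\ceil{(5k+1)/2}$, and for $k\le2$, Theorem~\ref{thm:wheel} gives only the value of $w_k(n)$.

Graphs without wheels have also been studied structurally. Turner~\cite{Turner} showed that a graph with no $r$-wheel has a vertex of degree at most $r$; see also~\cite[Theorem~1.1]{AHT}. Horev and Lomonosov~\cite{HL} showed that, for $r\ge4$, the only such graph that is $r$-connected is $K_{r,r}$. Aboulker~\cite[Conjecture~1.7]{Aboulker} conjectured that graphs with no $r$-wheel are $r$-colorable, and proved this for $r=4$. The case $r=3$ is due to Thomassen and Toft~\cite{TT}. Both cases rest on finding two vertices with the same neighborhood. One of our lemmas does this for every $r\ge4$.

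\begin{theorem}\label{thm:color}
Let $r\ge4$. A graph with no $r$-wheel has a vertex of degree at most $r-1$, or $r-1$ vertices of degree $r$ with the same neighborhood. Consequently, it is $r$-colorable.
\end{theorem}

Chen and Ning derive their upper bound from the stability theorem of Ma and Ning~\cite{MaNing} and from edge-switching. Our argument uses neither tool, and it does not assume Theorem~\ref{thm:CN}. We do take from~\cite{ChenNing} the two main constructions and the idea of counting vertices of small degree on a longest cycle.

Section~\ref{sec:sketch} fixes notation and outlines the argument. Section~\ref{sec:constructions} contains the constructions and the numerical estimates. The structural lemmas are in Section~\ref{sec:tools}, where Theorem~\ref{thm:color} is also proved. The other three theorems are proved in Section~\ref{sec:proof}.

\section{Notation and proof sketch}\label{sec:sketch}

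For a vertex set or subgraph $Z$, let $N_Z(v)$ be the set of neighbors of $v$ that lie in $Z$, let $\deg_Z(v)=|N_Z(v)|$, and let $|Z|$ be the number of vertices of $Z$. On an oriented path or cycle, $v^+$ and $v^-$ are the vertices just after and just before $v$. We use the same notation for sets. The segment of an oriented cycle $C$ from $u$ to $v$ is $uCv$, and $u\rev Cv$ is the segment from $u$ to $v$ against the orientation. One set is \emph{complete} to another if all edges between them are present.

We treat path-fans and wheels together. Fix $k$ and $\eps\in\{0,1\}$, and set
$$
d=k+1,\qquad D=d+\eps .
$$
When $\eps=0$, a graph is \emph{admissible} if it has no $(d+1)$-path-fan. When $\eps=1$, it is \emph{admissible} if it has no $(d+1)$-wheel. Thomassen's result $w_1(n)=2n-3$ is the case $k=1$ of Theorem~\ref{thm:wheel}, so we assume throughout that $d\ge2+\eps$. We use three simple facts.
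\begin{enumerate}[label=\textup{(A\arabic*)}]
\item In an admissible graph, a vertex outside a cycle has at most $d$ neighbors on it.
\item If $\eps=0$, the same holds for a vertex on the cycle. Moreover, an end of a longest path has degree at most $d$, so $\delta(G)\le d$.
\item If $C$ is a longest cycle of a graph and $v\notin V(C)$, then $N_C(v)^+\cup\{v\}$ is independent, and no vertex outside $C$ has two neighbors in $N_C(v)^+$. The same holds for $N_C(v)^-$.
\end{enumerate}

\medskip\noindent{\bf Proof sketch.}
Delete vertices of minimum degree until the maximum degree is at most $d$. Just before the last deletion, the graph or one of its vertex-deleted subgraphs is non-Hamiltonian, so it has many vertices of small degree. Now restore the deleted vertices. Either only a few vertices of small degree are restored, which is the second outcome of Theorem~\ref{thm:stability}, or at some stage the join-type bound holds.

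This bound could be lost later only when the minimum degree exceeds $d$ or roughly a third of the order. The first possibility arises only for wheels, and path rotations show that such a graph is sparse. In the second, either there is a small cut, or every path lies on a cycle up to one vertex. Then the vertices outside a longest cycle are independent, and each vertex on it has at most $D$ neighbors on it. A degree count gives the bound and the cases of equality.

\section{Extremal constructions and arithmetic}\label{sec:constructions}

Write $I=I_k$, $R(n)=\floor{dn/2}$, and $n_0=\ceil{5d/2}-2=\ceil{(5k+1)/2}$. For $n\ge d+1$, define
$$
f(a,n)=a(n-a)+\frac{a(D-a)}2,\qquad J(n)=\max_{a\in I}\floor{f(a,n)}.
$$
Expanding gives
\begin{align}
2f(a,n)&=a^2+(n-a)D+(n-2a)(2a-D),\label{eq:expand}\\
f(a,n)-f(a-1,n)&=n-3a+\frac{D+3}2,\label{eq:difference}\\
f(a,n)&=\frac{(2n+D)^2}{24}-\frac32\Bigl(a-\frac{2n+D}6\Bigr)^2.\label{eq:square}
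\end{align}
In particular,
\begin{equation}\label{eq:Jupper}
2J(n)\le\frac{(2n+D)^2}{12}=dn+\eps n-\frac{D^2}4+\frac{(n-D)^2}3 .
\end{equation}

\subsection{The lower-bound constructions}

For $\eps=0$, the first construction is due to Chen and Ning~\cite{ChenNing}.

\begin{cons}\label{cons:main}
Nearly $t$-regular graphs of order $m$ exist whenever $0\le t<m$. A nearly $d$-regular graph of order $n$ is admissible and has $R(n)$ edges.

If $D/2<a\le d$, then $\cJ(n,a,D-a)$ is nonempty and its members have $\floor{f(a,n)}$ edges. They are admissible. Indeed, let $X$ be the part of size $a$ and $Y$ the independent part. The vertices of $Y$ have degree $a\le d$. For $x\in X$, a path avoiding $x$ has at most $a$ vertices in $Y$, and a cycle avoiding $x$ has at most $a-1$. Finally, $x$ has at most $D-a$ neighbors in $X$, and $(a-\eps)+(D-a)=d$.
\end{cons}

\begin{cons}\label{cons:glue}
For $p,q\le d+1$, the graph $K_p\circ_{1+\eps}K_q$ is admissible. Only a common vertex $x$ can have degree above $d$, and a path (if $\eps=0$) or a cycle (if $\eps=1$) avoiding $x$ stays in one clique. We write
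$$
B=K_{d+1}\circ_2K_{d+1}.
$$
This graph has $2d$ vertices and $d^2+d-1$ edges, and is admissible only for $\eps=1$.

The graph $K^+_{d-1,d+1}$ has $d^2$ edges and no $(d+1)$-path-fan. The vertices of its larger class have degree at most $d$, and a path missing a vertex of the smaller class contains at most $d$ of them.
\end{cons}

\begin{lemma}\label{lem:lower}
For every $n\ge d+1$, some admissible graph of order $n$ has at least $\max\{R(n),J(n)\}$ edges.
\end{lemma}

\begin{proof}
Construction~\ref{cons:main} covers every $a\in I$ except $a=D/2$, which lies in $I$ only if $\eps=1$. If $n\ge D+2$, then $f(D/2+1,n)>f(D/2,n)$ by~\eqref{eq:difference}. If $n\le D+1$, then $f(D/2,n)=Dn/2-D^2/8\le dn/2$ unless $(D,n)=(4,5)$. In that case $K_4\circ_2K_3$ has $8=f(2,5)$ edges.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\eps=0$. If $n\ge d+4$, then by~\eqref{eq:square} some $a<n/2$ attains $J(n)$, and the members of $\cJ(n,a,d-a)$ have maximum degree above $d$. If $1\le\ell\le d/2$ and $n-\ell>d$, attach $K_{\ell+1}$ at a vertex of degree $d$ in a nearly $d$-regular graph of order $n-\ell$. The result is admissible, has minimum degree $\ell$ and maximum degree above $d$, and has $\binom{\ell+1}2+R(n-\ell)$ edges. So both bounds in Theorem~\ref{thm:stability} are attained.
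\end{remark}

\subsection{Estimates for the upper bound}

We first locate the range in which $J$ is linear.

\begin{lemma}\label{lem:linear}
We have $J(n)\ge\floor{f(d,n)}=d(n-d)+\eps\floor{d/2}$, with equality if and only if $n\ge n_0$. For $n>n_0$, only $a=d$ attains $J(n)$. For $n=n_0$ and $d\ge3$, so does $a=d-1$.
\end{lemma}

\begin{proof}
A direct calculation gives $\floor{f(d,n)}-\floor{f(d-1,n)}=n-n_0$. If $d\ge3$, then $d-1\in I$. If $d=2$, then $n\ge3=n_0$. For $n\ge n_0$ and $a\le d-1$, the difference~\eqref{eq:difference} is positive. All assertions follow.
\end{proof}

For $n\ge d+2$, put $\mu(n)=J(n)-J(n-1)$. This will be our lower bound on the minimum degree.

\begin{lemma}\label{lem:increment}
Let $n\ge d+2$.
\begin{enumerate}
\item We have $\mu(n)>d/2$. If $n>n_0$, then $\mu(n)=d$. If $n\le n_0$, then $6\mu(n)\ge2n+D-4$.
\item If $n\le n_0+1$, then $n-\mu(n)\le(3d-1)/2$.
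\item Suppose that $d\ge3+\eps$ and $n=n_0+1$, or that $d\ge5+3\eps$, $n\le n_0$ and $J(n)\ge R(n)$. Then $3\mu(n)\ge n+1+2\eps$ and $2\mu(n)\ge D+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a\in I$ attains $J(n-1)$, then $\mu(n)\ge a>d/2$. The case $n>n_0$ follows from Lemma~\ref{lem:linear}. Put $\nu(n)=\floor{(2n+D+1)/6}$, an integer nearest to $(2(n-1)+D)/6$. We have $\nu(n_0)=d-1$. So for $n\le n_0$, \eqref{eq:square} allows us to take $a\ge\nu(n)\ge(2n+D-4)/6$.

(ii) The function $n-\nu(n)$ is nondecreasing, and $\mu(n_0+1)=d$. Hence $n-\mu(n)\le n_0+1-d\le(3d-1)/2$.

(iii) If $n=n_0+1$, both inequalities follow from $\mu(n)=d$. Otherwise (i) gives $3\mu(n)\ge n+(D-4)/2>n+2\eps$. Suppose that $2\mu(n)\le D+2$. By (i), $n\le D+3$ if $D$ is odd, and $n\le D+5$ if $D$ is even. Also $2J(n)\ge dn$ if $d$ is even, and $2J(n)\ge dn-1$ if $d$ is odd. Thus \eqref{eq:Jupper} bounds $D^2/4$ from above by the following quantities:
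$$
\begin{array}{c|cc}
 & D\text{ odd} & D\text{ even}\\ \hline
\eps=0 & 4 & 25/3\\
\eps=1 & D+6 & D+6+25/3
\end{array}
$$
Each bound fails, because $D\ge5$ when $\eps=0$ and $D\ge9$ when $\eps=1$.
\end{proof}

The next lemma will be applied to the two sides of a small cut.

\begin{lemma}\label{lem:small}
If $d+2\le m\le\min\{(3d-1)/2+\eps,\ 2d-1-\eps\}$, then $J(m)\le R(m)$.
\end{lemma}

\begin{proof}
It is enough to show that $2J(m)-dm<1$. We use~\eqref{eq:Jupper}. If $\eps=0$, this difference is at most $-d^2/4+d^2/12$. If $\eps=1$ and $d\ge5$, it is at most $(2+5d-d^2)/6\le1/3$. The only other case is $(\eps,d,m)=(1,4,6)$, where it is at most $1/12$.
\end{proof}

Finally, we compare $J$ with the sizes of the graphs in Construction~\ref{cons:glue}.

\begin{lemma}\label{lem:sporadic}
\leavevmode
\begin{enumerate}
\item If $\eps=0$, then $J(2d+1)\le d^2+d$ if and only if $d\le6$.
\item If $\eps=1$, then $J(2d)=d^2+d-2$ for $3\le d\le11$, $J(2d)=d^2+d-1$ for $d\in\{12,13\}$, and $J(2d)\ge d^2+d$ for $d\ge14$.
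\item If $\eps=1$, then $J(2d-1)\le d^2-1$ if and only if $d\le9$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the three cases, direct calculation and \eqref{eq:Jupper} give, respectively,
\begin{align*}
f(d-1,2d+1)&=d^2+d+\tfrac{d-5}2, & J(2d+1)&\le d^2+d+\tfrac{(d-2)^2}{24},\\
f(d-2,2d)&=d^2+d-1+\tfrac{d-12}2, & J(2d)&\le d^2+d-1+\tfrac{d^2-14d+25}{24},\\
f(d-2,2d-1)&=d^2+\tfrac{d-10}2, & J(2d-1)&\le d^2+\tfrac{d^2-10d+1}{24}.
\end{align*}
For (ii), we also use $f(d-1,2d)=d^2+d-2$.
\end{proof}

\section{Tools: degree sequences, long cycles, and rotations}\label{sec:tools}

\subsection{Vertices of small degree}

The first assertion below is Chv\'atal's theorem~\cite{Chvatal}. The second follows from his argument by choosing $s$ as large as possible, much as in \cite{ChenNing,MaNing}.

\begin{lemma}\label{lem:Chvatal}
Let $F$ be a non-Hamiltonian graph of order $m\ge3$. There is an integer $s$ with $1\le s\le(m-1)/2$ such that $F$ has at least $s$ vertices of degree at most $s$, and at least $m-s$ vertices of degree at most $m-1-s$. If $F-v$ is Hamiltonian, we may also require $s\ge\deg(v)$.
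\end{lemma}

\begin{proof}
We may assume that $F$ is edge-maximal non-Hamiltonian. Then $F$ has no isolated vertex, and by Ore's argument~\cite{Ore} any two nonadjacent vertices have degree sum at most $m-1$. Let $s$ be the largest degree not exceeding $(m-1)/2$, and let $\deg(x)=s$. The vertex $x$ and its non-neighbors are $m-s$ vertices of degree at most $m-1-s$. If they all have degree at most $s$, we are done. Otherwise some non-neighbor $y$ of $x$ has degree above $(m-1)/2$. Then $y$ has at least $s$ non-neighbors. Each has degree below $(m-1)/2$, and hence at most $s$.

If $F-v$ has a Hamilton cycle, no two neighbors of $v$ are consecutive on it. So $\deg(v)\le(m-1)/2$, and therefore $\deg(v)\le s$.
\end{proof}

\begin{lemma}\label{lem:lowdegree}
Let $G$ be an admissible graph of order $m$ with $\Delta(G)>d$. There is an integer $s$ with $\max\{1+\eps,\delta(G)\}\le s\le(m-1+\eps)/2$ such that $G$ has at least $s-\eps$ vertices of degree at most $s$, and at least $m-s$ vertices of degree at most $m-1+\eps-s$.
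\end{lemma}

\begin{proof}
If $\eps=0$, then $G$ is non-Hamiltonian by (A2), and Lemma~\ref{lem:Chvatal} applies. If $\eps=1$, take $x$ with $\deg(x)>d$. By (A1), $G-x$ is non-Hamiltonian. Apply Lemma~\ref{lem:Chvatal} to $G-x$ and increase the resulting integer by one.
\end{proof}

\subsection{Covering a path by a cycle}

We need the usual crossing argument in the following form.

\begin{lemma}\label{lem:crossing}
Let $a,b$ be distinct vertices of an oriented cycle $C$, and suppose that $G[V(C)]$ has no Hamilton path from $a$ to $b$. Then $\deg_L(a^+)+\deg_L(b^+)\le|L|$ for $L=a^+Cb$ and for $L=b^+Ca$. Hence $\deg_C(a^+)+\deg_C(b^+)\le|C|$.
\end{lemma}

\begin{proof}
By symmetry, let $L=a^+Cb$. The sets $N_L(a^+)^-$ and $N_L(b^+)$ lie in $L$. A common vertex $z$ would give the Hamilton path $a\rev Cb^+z\rev Ca^+z^+Cb$.
\end{proof}

For longest paths, the next lemma goes back to Enomoto, van den Heuvel, Kaneko and Saito~\cite{EHKS}, who extended results of Nash-Williams~\cite{NW} and Bondy~\cite{Bondy}. We need it for every path, a form proved for triangle-free graphs by Paulusma and Yoshimoto~\cite{PY}. We give a full proof. Its three-vertex degree count is the standard method in this line of work.

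\begin{lemma}\label{lem:pathcycle}
Let $G$ be a $2$-connected graph of order $n$ and minimum degree $\delta$, where $n\le3\delta-1$. Then one of the following holds.
\begin{enumerate}
\item For every path $P$, some cycle contains all but at most one vertex of $P$.
\item We have $n=3\delta-1$ and $\delta=\sigma+\rho-1$ for some $\sigma,\rho\ge2$, and there is a set $S$ of size $\sigma$, complete to $G-S$, such that $G-S$ is the disjoint union of $\sigma+1$ copies of $K_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Let $U$ be the vertex set of a longest path for which it fails, and put $p=|U|$. Every cycle misses at least two vertices of $U$. By maximality, an end of a Hamilton path of $G[U]$ has all its neighbors in $U$.

A \emph{frame} is a pair $(C,W)$, where $C$ is a cycle, $W$ is a path, their vertex sets partition $U$, and the ends of $W$ are adjacent to two distinct vertices of $C$, one each. Necessarily $|W|\ge2$.

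\begin{claim}
There is a frame.
\end{claim}

\begin{proof}
For a Hamilton path $v_1\dots v_p$ of $G[U]$, let $v_\alpha$ be the last neighbor of $v_1$ and $v_\beta$ the first neighbor of $v_p$. Choose the path with $\alpha-\beta$ maximum. Note that $v_1v_p\notin E(G)$. If $\alpha>\beta$, the cycle $v_1\dots v_\beta v_pv_{p-1}\dots v_\alpha v_1$ and the remaining subpath form a frame.

Suppose that $\alpha\le\beta$. Put $Z=\{v_1,\dots,v_\alpha\}$ and $M=N(v_p)^+$. These sets are disjoint, and $|M|\ge\delta$. Each $v_{i+1}\in M$ is the end of the path $v_1\dots v_iv_pv_{p-1}\dots v_{i+1}$, which has the same value of $\alpha$. By maximality, no vertex of $M$ is adjacent to any of $v_1,\dots,v_{\beta-1}$. Hence, for $2\le i<\alpha$,
$$
\deg_Z(v_1)+\deg_Z(v_i)\ge\delta+\delta-(n-\alpha-\delta)\ge\alpha+1 .
$$
Lemma~\ref{lem:crossing}, applied to the cycle $v_1\dots v_\alpha v_1$, gives a Hamilton path of $G[Z]$ from $v_{i-1}$ to $v_\alpha$. The cycle itself contains one from $v_{\alpha-1}$ to $v_\alpha$. Append $v_{\alpha+1}\dots v_p$ to each of these paths. This does not change $\beta$, so by maximality all neighbors of $v_1,\dots,v_{\alpha-1}$ lie in $Z$. Then $v_\alpha$ is a cut-vertex, a contradiction.
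\end{proof}

Let $\rho$ be the least value of $|W|$, and call a frame \emph{minimal} if $|W|=\rho$.

\begin{claim}\label{claim:count}
Let $(C,W)$ be a minimal frame, let $x,y$ be the ends of $W$, and let $b\in N_C(y)$ be such that $x$ has a neighbor in $C-b$. Then $n=p=3\delta-1$, $\deg(x)=\delta$, and $x$ is adjacent to $b$ and to all vertices of $W-x$.
\end{claim}

\begin{proof}
Orient $C$, and let $a\ne b$ be the last neighbor of $x$ before $b$. Put $u=a^+$, $w=b^+$, $L_1=uCb$ and $L_2=wCa$. The paths $xWyb\rev Cw$ and $yWxa\rev Cu$ show that all neighbors of $x,u,w$ lie in $U$.

No cycle has as its vertex set $V(C)$ together with a nonempty initial or final segment of $W$. Such a cycle would miss at most one vertex of $U$, or would form a smaller frame with the rest of $W$. In particular, neither $u$ nor $w$ has a neighbor in $W$. By Lemma~\ref{lem:crossing} and the choice of $a$,
$$
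\deg_{L_1}(u)+\deg_{L_1}(w)\le|L_1|,\qquad N_{L_1}(x)\subseteq\{b\}.
$$
Write $L_2=z_1\dots z_m$, where $z_1=w$, and define subsets of $\{1,\dots,m+1\}$ by
$$
A_w=\{i-1:z_i\in N(w)\},\quad A_u=\{i:z_i\in N(u)\},\quad A_x=\{i+1:z_i\in N(x)\}.
$$
They are pairwise disjoint:
\begin{itemize}[nosep]
\item if $i\in A_w\cap A_u$, the cycle $b\rev Cuz_i\rev Cwz_{i+1}CaxWyb$ spans $U$;
\item if $i\in A_u\cap A_x$, the cycle $xz_{i-1}\rev Cuz_iCax$ has vertex set $V(C)\cup\{x\}$;
\item if $i\in A_w\cap A_x$, the cycle $xz_{i-1}\rev Cwz_{i+1}CbyWx$ spans $U\setminus\{z_i\}$.
\end{itemize}
Therefore
$$
3\delta\le\deg(x)+\deg(u)+\deg(w)\le(|L_1|+1)+(|L_2|+1)+(\rho-1)=p+1\le n+1\le3\delta .
$$
Equality holds throughout, which proves the claim.
\end{proof}

Fix a minimal frame $(C,W)$ with ends $x,y$. By Claim~\ref{claim:count}, $x$ has at least two neighbors on $C$, so the claim applies to every $b\in N_C(y)$. By symmetry, $N_C(x)=N_C(y)$. Call this set $S$, and put $\sigma=|S|\ge2$. Then $\delta=\sigma+\rho-1$.

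Let $z\in V(W)\setminus\{y\}$. Since $x$ is adjacent to all of $W-x$, the graph $G[V(W)]$ has a Hamilton path from $z$ to $y$. Since $\delta>\rho-1$, the vertex $z$ has a neighbor on $C$. So this path also forms a minimal frame with $C$. It follows that $V(W)$ is a clique and that $N_C(z)=S$ for every $z\in V(W)$.

The set $S$ divides $C$ into $\sigma$ arcs. Exchanging $W$ with the interior of an arc gives another frame, so each interior has at least $\rho$ vertices. Thus
$$
n\ge\sigma+(\sigma+1)\rho=3\delta-1+(\sigma-2)(\rho-2)\ge n .
$$
Hence each interior has exactly $\rho$ vertices and is the path of a minimal frame. By what we have proved, it is a clique whose vertices have the same $\sigma$ neighbors outside it, no two of them consecutive on the cycle of that frame. An edge between two interiors would make them complete to each other, contradicting the last property. So those $\sigma$ neighbors form $S$, and (ii) holds.
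\end{proof}

\subsection{Wheel-free graphs of large minimum degree}

For wheels, the inequality $\delta(G)\le d$ may fail, as $K_{d+1,d+1}$ shows. We analyze this case using P\'osa's rotations~\cite{Posa}. The first step of the proof recovers Turner's degree bound~\cite{Turner}.

\begin{lemma}\label{lem:twins}
Let $d\ge3$, and let $G$ be a graph with no $(d+1)$-wheel and with $\delta(G)\ge d+1$. There are disjoint sets $X,Y$ with $|X|=d$ and $|Y|=d+1$ such that $N(x)=Y$ for every $x\in X$, and $Y$ lies in one component of $G-X$.
\end{lemma}

\begin{proof}
Call an oriented path \emph{blocked} if it contains all neighbors of its first vertex. Its \emph{tail} is the final segment starting at the last of these neighbors. Every path can be extended at its first vertex to a blocked path. Choose a blocked path $P=v_0\dots v_t$ whose tail $T=v_m\dots v_t$ is as long as possible. This choice gives the following property.
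\begin{enumerate}[label=$(\ast)$]
\item If a blocked path has $T$ as a proper final segment, its first vertex has a neighbor in $T$.
\end{enumerate}

Let $v_i$ be the second neighbor of $v_0$ along $P$. Extend $v_{i-1}v_{i-2}\dots v_0v_i\dots v_t$ to a blocked path with first vertex $w$. By $(\ast)$, $w$ has a neighbor $v_j$ with $j\ge m$. The cycle $w\dots v_{i-1}v_i\dots v_jw$ avoids $v_0$ and contains all its neighbors except possibly $v_1$. Hence $\deg(v_0)=d+1$. Put $X=N(v_0)\setminus\{v_m\}$. Then $|X|=d$, and $X$ is disjoint from $T$.

Let $\cQ$ be the set of paths with vertex set $V(P)\setminus\{v_0\}$ and final segment $T$.

\begin{claim}\label{claim:rotation}
Let $Q\in\cQ$ have first vertex $u$. Then $u\in X$, $u$ has no neighbor in $T$, and $N(u)=\{v_0\}\cup X^+$, where successors are taken on $Q$.
\end{claim}

\begin{proof}
Extend $Q$ at its first vertex as far as possible in $G-v_0$, and let $w$ be the new first vertex. If $w$ had a neighbor in $T$, some cycle of $G-v_0$ would contain $N(v_0)$. So it has none, and by $(\ast)$ the extended path is not blocked in $G$. Thus $w$ is adjacent to $v_0$. Since $N(v_0)\subseteq V(Q)$, we get $w=u\in X$ and $N(u)\subseteq V(P)\setminus V(T)$.

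If $z\in N(u)\setminus\{v_0\}$, reversing the segment $uQz^-$ gives a member of $\cQ$ with first vertex $z^-$. So $z^-\in X$. Since $\deg(u)\ge d+1$, the claim follows.
\end{proof}

For $Q\in\cQ$, let $\pi_jQ$ be obtained by reversing the initial segment that ends at the $j$th vertex of $X$ along $Q$. By Claim~\ref{claim:rotation}, $\pi_jQ\in\cQ$. Thus every $x\in X$ starts a member of $\cQ$, and $N(x)\subseteq V(P)\setminus V(T)$. No two vertices $x,x^+$ of $X$ are consecutive on $Q$, since otherwise $x\rev Quv_0x^+Qv_t$ would violate $(\ast)$.

We may therefore write $Q=x_1A_1x_2A_2\dots x_dA_d$, where $X=\{x_1,\dots,x_d\}$ and the $A_i$ are nonempty paths. Now
$$
\pi_3Q=x_3\rev{A_2}\,x_2\rev{A_1}\,x_1A_3\cdots,\qquad
\pi_3\pi_2Q=x_3\rev{A_2}\,x_1A_1x_2A_3\cdots .
$$
These paths have the same first vertex, so by Claim~\ref{claim:rotation} they have the same set $X^+$. Hence $A_1$ is a single vertex. Applying this to $\pi_{i+1}Q$ shows that $A_i$ is a single vertex for all $i<d$.

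Taking $Q=P-v_0$, we obtain $X=\{v_1,v_3,\dots,v_{2d-1}\}$. All the paths $\pi_jQ$ have the same set $X^+$. So every vertex of $X$ has neighborhood $Y=\{v_0,v_2,\dots,v_{2d}\}$.

The vertices $v_0$ and $v_{2d}$ are joined to $T$ in $G-X$, by the edge $v_0v_m$ and by $P$. For $0<i<d$, interchange $v_0$ and $v_{2i}$ in $P$, and extend the result to a blocked path. By $(\ast)$, $v_{2i}$ is also joined to $T$ in $G-X$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:color}]
The first assertion is Lemma~\ref{lem:twins} with $d=r-1$. For the second, delete a vertex of degree at most $r-1$, or one of two vertices with the same neighborhood. Any $r$-coloring of the remaining graph extends, so induction applies.
\end{proof}

\begin{lemma}\label{lem:highdegree}
Let $d\ge3$, and let $G$ be a graph of order $n\ge2$ with no $(d+1)$-wheel. Then $e(G)\le d(n-2)+1$. If $\delta(G)>d$, then $e(G)\le d(n-d)+1$.
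\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=2$ being trivial. If $\delta(G)\le d$, delete a vertex of minimum degree. Otherwise take $X,Y$ from Lemma~\ref{lem:twins}.

A \emph{$Y$-path} is a path in $G-X$ with distinct ends in $Y$ and no inner vertex in $Y$. No two $Y$-paths are disjoint or meet only in one common end. Otherwise they and the remaining vertices of $Y$ would form $d-1$ disjoint paths. Linking these cyclically through $d-1$ vertices of $X$ would give a $(d+1)$-wheel centered at the last vertex of $X$.

Consider a minimal tree in $G-X$ containing $Y$. By the last paragraph, its set of leaves is exactly $Y$, and it has just one vertex $z$ of degree at least $3$. So it consists of $d+1\ge4$ legs from $z$ to $Y$. Suppose that two legs are connected in $G-X-z$. A shortest path in $G-X-z$ between distinct legs then gives a $Y$-path, and two other legs form a $Y$-path disjoint from it. Hence the vertices of $Y$ lie in distinct components of $G-X-z$.

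We can thus partition the vertices of $G-X-z$ into $d+1$ nonempty sets $Z_y$, $y\in Y$, with no edges between them. Applying induction to each $G[Z_y\cup\{z\}]$ gives
\[
e(G)\le d(d+1)+\sum_{y\in Y}\bigl(d(|Z_y|-1)+1\bigr)=(d+1)^2+d(n-2d-2)=d(n-d)+1 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:stability}, \ref{thm:extremal} and~\ref{thm:wheel}}\label{sec:proof}

Call an admissible graph $G$ \emph{light} if $e(G)\le J(|G|)$ or $G=B$. The three theorems will follow from two lemmas.

\begin{lemma}\label{lem:reduction}
Let $G$ be an admissible graph of order $n$ with $\Delta(G)>d$, and let $v$ be a vertex of minimum degree. Then one of the following holds.
\begin{enumerate}
\item Both $G$ and $G-v$ are light.
\item We have $d\ge2+2\eps$, and there is an integer $\ell$ with $\max\{1+\eps,\delta(G)\}\le\ell\le D/2$ such that
$$
2e(G)\le dn-(\ell-\eps)(d-\ell-1-\eps)
$$
and deleting at most $\ell$ suitable vertices leaves a graph of maximum degree at most $d$.
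\end{enumerate}
\end{lemma}

The product in (ii) is nonnegative, and it is at least $2$ when $d\ge4+4\eps$. So Lemma~\ref{lem:reduction} implies that
\begin{equation}\label{eq:bound}
e(G)\le\max\{R(n),J(n)\}\quad\text{for every admissible $G\ne B$ of order $n\ge d+1$.}
\end{equation}

\begin{lemma}\label{lem:dense}
Let $G$ be an admissible graph of order $n\le n_0+1$ with $\Delta(G)>d$. Suppose that $\delta=\delta(G)$ satisfies
$$
\mu(n)\le\delta\le d,\qquad 2\delta\ge D+1,\qquad 3\delta\ge n+1+2\eps .
$$
Then $G$ is light. If moreover $2\delta\ge D+3$ and $e(G)\ge J(n)$, then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G\in\cJ(n,a,D-a)$ for some $a\in I$.
\item $G$ is a spanning subgraph of $K_{d+1}\circ_{1+\eps}K_{a+1}$, where $a\in\{d-\eps,d\}$.
\item $\eps=1$, $n=2s$ for some $s\in I$, and $e(G)\le f(s,n)$.
\end{enumerate}
\end{lemma}

We prove the two lemmas by a joint induction on $n$. The proof of Lemma~\ref{lem:dense} uses \eqref{eq:bound} only for orders below $n$. The proof of Lemma~\ref{lem:reduction} uses Lemma~\ref{lem:dense} only for orders at most $n$.

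\begin{proof}[\bf Proof of Lemma~\ref{lem:dense}]
For $a\in I$, put $\lambda(a)=2f(a,n)-2e(G)$. If some $\lambda(a)\ge0$, then $e(G)\le J(n)$. If some $\lambda(a)\ge2$, then $e(G)<J(n)$.

\medskip\noindent\textbf{Case 1.} $G$ is not $(2+\eps)$-connected.

Write $G$ as the union of two proper induced subgraphs $G_1,G_2$ with exactly $1+\eps$ common vertices and with orders $n_1\ge n_2$. Then $n_2\ge\delta+1$. By Lemma~\ref{lem:increment}(ii) and the hypotheses,
$$
n_1\le n-\delta+\eps\le\min\{(3d-1)/2+\eps,\ 2d-1-\eps\}.
$$
So $G_i\ne B$, and \eqref{eq:bound} and Lemma~\ref{lem:small} give $2e(G_i)\le dn_i$. This inequality is trivial if $n_i\le d+1$.

If $n_2\ge d+2$, then $n\ge2d+2$ and $2e(G)\le d(n+1+\eps)$. Hence $\lambda(d)\ge d(n-2d-1)\ge2$.

Otherwise put $a=n_2-1$, so that $\delta\le a\le d$ and $n=n_1+a-\eps$. We have $2e(G)\le2e(G_1)+a(a+1)-2\eps$. By~\eqref{eq:expand},
$$
\lambda(a)\ge(n_1-\eps)D+(n_1-\eps-a)(2a-D)-a+2\eps-2e(G_1).
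$$
If $n_1\le d$, then $(n_1-\eps)D-2e(G_1)\ge(n_1-\eps)(d+1-n_1)\ge n_1-\eps$, so $\lambda(a)\ge2(n_1-a)\ge2$. If $n_1\ge d+1$, then $2e(G_1)\le dn_1$ gives
$$
\lambda(a)\ge(n_1-d-1)(2a-d)+(d-\eps-a)(2a-D-1).
$$
For $a\le d-\eps$, the right-hand side is nonnegative. If also $2\delta\ge D+3$, it is at least $2$ unless $n_1=d+1$ and $a=d-\eps$, which gives (b).

There remains the case $\eps=1$ and $a=d$. The right-hand side is then $(n_1-d-2)d+2$, which is at least $2$ unless $n_1=d+1$. If $n_1=d+1$, then $G\subseteq B$ and (b) holds. Moreover, either $G=B$ or $e(G)\le d^2+d-2\le J(2d)$.

\medskip
From now on, $G$ is $(2+\eps)$-connected. Lemma~\ref{lem:pathcycle} applies to $G$. If $\eps=1$, then $n\le3\delta-3$, so its outcome (i) holds for $G$, and the lemma also applies to $G-x$ for every vertex $x$.

\medskip\noindent\textbf{Case 2.} One of these applications gives Lemma~\ref{lem:pathcycle}(ii).

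If $\eps=0$, put $S'=S$. If $\eps=1$ and the outcome occurs for $G-x$, then $n=3\delta-3$ and $\delta(G-x)=\delta-1$. So $x$ is adjacent to all vertices of the cliques, and we put $S'=S\cup\{x\}$.

In both cases $n=3\delta-1-2\eps$, and the vertices outside $S'$ have degree $\delta$. The number $h=|S'|=\delta-\rho+1$ satisfies $2+\eps\le h\le\delta-1$. For $z\in S'$, the graph $G-z$ has a path (if $\eps=0$) or a cycle (if $\eps=1$) that misses only one copy of $K_\rho$. Hence $\deg(z)\le d+\rho$, and
$$
2e(G)\le n\delta+h(d+1-h)\le n\delta+(\delta-1)(d-1-\eps).
$$
Since $2f(\delta,n)=n\delta+\delta(d-1-\eps)$ and $d\ge\delta\ge3+\eps$, we obtain $\lambda(\delta)\ge2$.

\medskip\noindent\textbf{Case 3.} All these applications give Lemma~\ref{lem:pathcycle}(i).

We first observe that
\begin{equation}\label{eq:cycledegree}
\deg_C(x)\le D\quad\text{for every cycle $C$ and every $x\in V(C)$.}
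\end{equation}
For $\eps=0$, this is (A2). For $\eps=1$, some cycle of $G-x$ contains all but at most one vertex of the path $C-x$, and we apply (A1).

Let $C$ be a longest cycle, and put $c=|C|$ and $H=G[V(C)]$. An edge of $G-V(C)$ would give a path on $c+2$ vertices, and hence a longer cycle. So $G-V(C)$ has no edges. Let $t$ be the largest degree of a vertex outside $C$, with $t=0$ if $c=n$. By (A1), $t\le d$.

There is an integer $s$ with $\max\{\delta,t\}\le s\le c/2$ such that $H$ has at least $s-1$ vertices of degree at most $s$, and at least $c-s$ vertices of degree at most $c-s$. If $c<n$, this follows from Lemma~\ref{lem:Chvatal} applied to $G[V(C)\cup\{v\}]$, where $v\notin V(C)$ has degree $t$. If $c=n$, then $\eps=1$ by (A2), and it follows from Lemma~\ref{lem:lowdegree}. Since $c-s\ge s$, \eqref{eq:cycledegree} gives
\begin{equation}\label{eq:maincount}
2e(G)\le s(s-1)+(c-s)+(c-s)D+2t(n-c).
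\end{equation}

Suppose that $s>d$. Then $c\ge2d+2$, and $2e(G)\le Dc+2d(n-c)$ gives $e(G)\le dn-(d-\eps)(d+1)$. By Lemma~\ref{lem:linear}, this is at most $J(n)$. It is smaller than $J(n)$ if $d\ge3+\eps$, and in particular if $2\delta\ge D+3$.

So we may assume that $s\in I$. By~\eqref{eq:maincount},
$$
\lambda(s)\ge(c-2s)(2s-D-1)+2(s-t)(n-c)\ge0,
$$
and $G$ is light.

Now let $2\delta\ge D+3$ and $e(G)\ge J(n)$. Then $\lambda(s)\le1$, which forces $c=2s$. If $c=n$, we have (c). Otherwise every vertex outside $C$ has degree exactly $s$, since a smaller degree would add $2$ to $\lambda(s)$. By (A3), these vertices have the same neighborhood $X$, consisting of alternate vertices of $C$, and $Y=V(G)\setminus X$ is independent.

Let $q$ be the number of edges between $X$ and $Y\cap V(C)$. By~\eqref{eq:cycledegree}, $2e(G)\le sD+q+2s(n-2s)$, so $s^2-q\le\lambda(s)\le1$. Thus at most one vertex of $Y$ is not complete to $X$. Since $|Y|>s$, some cycle passes through $X$ and through $s$ vertices complete to $X$. By~\eqref{eq:cycledegree}, $\Delta(G[X])\le D-s$. Hence $e(G)\le\floor{f(s,n)}$, and equality forces (a).
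\end{proof}

Before proving Lemma~\ref{lem:reduction}, we note that $B$ has no dense extension. If $G$ is admissible and $G-v=B$, then
\begin{equation}\label{eq:book}
e(G)\le d^2+d+1\le J(2d+1),\quad\text{and $e(G)<J(2d+1)$ if $d\ge4$.}
\end{equation}
To see this, suppose that $\deg(v)\ge3$. If three neighbors of $v$ lie in one copy of $K_{d+1}$, any of them is the center of a $(d+1)$-wheel. Otherwise $v$ has a neighbor in the private part of each clique, and a common vertex of the cliques is such a center. So $\deg(v)\le2$, and Lemma~\ref{lem:linear} gives~\eqref{eq:book}.

\begin{proof}[\bf Proof of Lemma~\ref{lem:reduction}]
Let $G_n=G$, and obtain $G_{j-1}$ from $G_j$ by deleting a vertex of minimum degree, starting with $v$. Put $\delta_j=\delta(G_j)$, so that $\delta_{j+1}\le\delta_j+1$. Let $m$ be the least index with $\Delta(G_m)>d$. Then $m\ge d+2$. Take $s$ from Lemma~\ref{lem:lowdegree} applied to $G_m$, and put
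$$
b=m-1+\eps-s,\qquad \ell=s+n-m .
$$
We have $\delta_{m+i}\le s+i$ for $0\le i\le n-m$. In particular, $\delta(G)\le\ell$.

The graph $G_{m-1}$ has $s-1-\eps$ vertices of degree at most $s$. Since $m-s-1\ge s-\eps$, it has a further vertex of degree at most $\min\{b,d\}$. Its other $b$ vertices have degree at most $d$. For $s\le a\le\ell+1$, put $j=m-1+a-s=a+b-\eps$. Restoring $a-s$ vertices adds at most $s+(s+1)+\dots+(a-1)$ edges. Hence
\begin{equation}\label{eq:restore}
2e(G_j)\le a(a-1)-\eps s+bd+\min\{b,d\}.
\end{equation}

Suppose first that $s\le d/2$ and $\ell\le D/2$. Then $d\ge2s\ge2+2\eps$. Taking $a=\ell+1$ in~\eqref{eq:restore} gives
$$
2e(G)\le\ell(\ell+1)-2\eps+(n+\eps-\ell)d=dn-(\ell-\eps)(d-\ell-1-\eps).
$$
Also, $G_{m-1}$ arises from $G$ by deleting $\ell-s+1\le\ell$ vertices. Thus (ii) holds. We may now assume that $s>d/2$ or $\ell>D/2$.

\begin{claim}\label{claim:start}
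We have $e(G_j)\le J(j)$ for some $j$ with $m-1\le j\le n-1$.
\end{claim}

\begin{proof}
If $s>d$, then $m-1>2d$, so $e(G_{m-1})\le d(m-1)/2\le d(m-1-d)\le J(m-1)$. Otherwise we use \eqref{eq:expand} and~\eqref{eq:restore}, which give
\begin{equation}\label{eq:slack}
2f(a,j)-2e(G_j)\ge(j+\eps-2a)(2a-d-1)-\eps(a-s).
\end{equation}
It suffices to find $a\in I$ with $s\le a\le\ell$ for which the right-hand side is nonnegative. If $d/2<s\le d$, take $a=s$.

If $s\le d/2$ and $\ell>D/2$, take $a=\floor{D/2}+1$. Then $s<a\le\ell$, and $m\ge d+2$ gives
$$
j+\eps-2a\ge(D+1-2a)+(a-s)\ge0 .
$$
This settles the case $\eps=0$. Let $\eps=1$. If $D$ is odd, then $2a=D+1$, and the right-hand side of~\eqref{eq:slack} is at least $(a-s)-(a-s)=0$. If $D$ is even, then $2a=D+2$ and $s\le(d-1)/2=a-2$. The right-hand side is then at least $2(a-s-1)-(a-s)\ge0$.
\end{proof}

\begin{claim}\label{claim:step}
If $m\le i\le n$ and $G_{i-1}$ is light, then $G_i$ is light.
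\end{claim}

\begin{proof}
By~\eqref{eq:book}, we may assume that $e(G_{i-1})\le J(i-1)$. The claim is then clear if $\delta_i\le\mu(i)$. If $\delta_i>d$, then $\eps=1$ by (A2), and Lemmas~\ref{lem:highdegree} and~\ref{lem:linear} give $e(G_i)\le J(i)$.

Let $\mu(i)<\delta_i\le d$. Lemma~\ref{lem:increment}(i) gives $i\le n_0$, $2\delta_i\ge d+3$, and $3\delta_i\ge i+1+D/2\ge i+1+2\eps$. So Lemma~\ref{lem:dense} applies to $G_i$.
\end{proof}

Claims~\ref{claim:start} and~\ref{claim:step} show that $G_{n-1}$ and $G_n$ are light.
\end{proof}

We can now deduce the theorems.

\begin{proof}[\bf Proof of Theorem~\ref{thm:stability}]
Apply Lemma~\ref{lem:reduction} with $\eps=0$, and note that $dn-\ell(d-\ell-1)=\ell(\ell+1)+d(n-\ell)$.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:extremal} and~\ref{thm:wheel}]
The values of $g_k(n)$ and $w_k(n)$ follow from \eqref{eq:bound}, Lemma~\ref{lem:lower}, Construction~\ref{cons:glue} and Lemma~\ref{lem:sporadic}(ii). All the listed graphs are admissible. The sporadic ones are extremal by Lemma~\ref{lem:sporadic} and the table in Case~2 below.

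It remains to show that the lists are complete. We use induction on $n$. Let $G$ be an extremal graph. If $\eps=1$, assume that $d\ge8$, or that $d\ge4$ and $n>n_0$. If $\Delta(G)\le d$, then $G$ is nearly $d$-regular. So let $\Delta(G)>d$, and let $v$ be a vertex of minimum degree $\delta$.

Set aside, for the moment, the four cases with $\eps=0$ and $(d,n)\in\{(2,4),(2,5),(3,5),(3,6)\}$. In every other case, $d\ge4+4\eps$ or $n>2d$. The latter gives $J(n)>R(n)$. Either way, Lemma~\ref{lem:reduction}(ii) contradicts extremality. So $G$ and $G-v$ are light, and $G-v\ne B$ by~\eqref{eq:book}. Using (A2), Lemma~\ref{lem:highdegree}, and Lemma~\ref{lem:sporadic}(ii) when $G=B$, we obtain
\begin{equation}\label{eq:extremal}
e(G)\ge J(n)\ge R(n),\qquad \mu(n)\le\delta\le d .
\end{equation}

\medskip\noindent\textbf{Case 1.} Either $d\ge5+3\eps$ and $n\le n_0$, or $d\ge3+\eps$ and $n=n_0+1$.

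By \eqref{eq:extremal} and Lemma~\ref{lem:increment}(iii), one of the outcomes of Lemma~\ref{lem:dense} holds. Outcome (a) is on the lists. In outcome (b), extremality gives $G=K_{d+1}\circ_{1+\eps}K_{a+1}$, and Lemma~\ref{lem:sporadic} gives the stated range of $k$.

In outcome (c), we have $n\le2d\le n_0$, so $d\ge8$. From $s(s+D)/2=f(s,n)\ge R(n)=ds$ we get $s\ge d-1$. Then $s-1\in I$, and \eqref{eq:difference} gives $f(s-1,n)-f(s,n)=s-(D+3)/2\ge1$. This contradicts $e(G)\ge J(n)$.

\medskip\noindent\textbf{Case 2.} We have $\eps=0$, and either $(d,n)$ is one of the four pairs set aside, or $d=4$ and $n\le8$.

If $d=4$, then $J(6)=10$, $J(7)=13$ and $J(8)=16$. So \eqref{eq:extremal} gives $n=8$ and $\delta\ge3$. The largest sizes of admissible graphs of small order are as follows:
$$
\begin{array}{c|ccccccc}
\text{order} & 2&3&4&5&6&7&8\\ \hline
d=2 & 1&3&4&6&&&\\
d=3 & 1&3&6&7&9&&\\
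d=4 & 1&3&6&10&12&14&16
\end{array}
$$
If $G$ is not $2$-connected, it is the union of two graphs of orders $n_1\ge n_2\ge2$ with one common vertex. The table forces $n_1=d+1$ and both graphs to be complete. Thus $G=K_{d+1}\circ_1K_{n-d}$, which is on the list.

Let $G$ be $2$-connected, and let $C$ be a longest cycle, of length $c$. By (A2), $c<n$. Dirac's bound $c\ge\min\{n,2\delta\}$~\cite{Dirac} then gives $c\ge2\delta$. Hence $n\ge5$ and $\delta=\floor{c/2}$. This common value $s$ is $2$ if $n\le6$, and $3$ if $n=8$.

The graph $G-V(C)$ has no edges. This is trivial for $n=5$. For $n=6$, such an edge would lie on a path of length $3$ joining two vertices of the $4$-cycle $C$, giving a longer cycle. For $n=8$, Case~2 in the proof of Lemma~\ref{lem:dense} excludes Lemma~\ref{lem:pathcycle}(ii), and the assertion follows from Lemma~\ref{lem:pathcycle}(i). By (A3), every vertex outside $C$ has exactly $s$ neighbors.

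Suppose that $c=2s$. By (A3), the vertices outside $C$ have the same neighborhood $X$, and $G-X$ has no edges. Since $\delta=s$, the set $X$ is complete to $G-X$. By (A2), $\Delta(G[X])\le d-s$. Thus $G\in\cJ(n,s,d-s)$.

Suppose that $c=2s+1$. Then $d=s+1$, $n=2d$ and $e(G)=d^2$. Write $C=x_1y_1\dots x_sy_sy_{s+1}x_1$, where $X=\{x_1,\dots,x_s\}$ is the neighborhood of the vertex outside $C$. By (A3), the only edge of $G-X$ is $y_sy_{s+1}$. Hence
$$
d^2=s+1+\sum_{x\in X}\deg_C(x)-e(G[X])\le d^2-e(G[X]).
$$
So $X$ is independent and complete to $G-X$. That is, $G=K^+_{d-1,d+1}$.

\medskip\noindent\textbf{Case 3.} We have $n\ge\max\{n_0+2,2d+2\}$.

This covers all remaining pairs $(d,n)$. By \eqref{eq:extremal} and Lemma~\ref{lem:increment}(i), $\deg(v)=d$ and $G-v$ is extremal. By induction and Lemma~\ref{lem:linear}, either $G-v\in\cJ(n-1,d,\eps)$, or $\eps=0$ and $G-v=K_{d+1}\circ_1K_{d+1}$.

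The second possibility contradicts (A2). If $v$ has two neighbors in one clique, some cycle spans that clique and $v$. Otherwise $G$ is Hamiltonian.

So $G-v$ has parts $X,Y$, where $|X|=d$, $|Y|\ge d+1$ and $Y$ is independent. Suppose that $v$ has a neighbor $y\in Y$. If $\eps=0$, a second neighbor of $v$ starts a path in $G-\{v,y\}$ that contains $X$. If $\eps=1$, two further neighbors of $v$ are the ends of such a path; we use one edge of $G[X]$ if both lie in $Y$. Since $N(y)=X\cup\{v\}$, the vertex $y$ is the center of a $(d+1)$-path-fan or a $(d+1)$-wheel, respectively. This contradiction shows that $N(v)=X$, and so $G\in\cJ(n,d,\eps)$.
\end{proof}

\section*{Declaration of AI usage}
This paper, including its proofs, was written by an AI system. The proofs have not been machine-checked.

\end{document}
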